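\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\MA}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dd}{\,\mathrm d}
\title{Two Primes and Terms of an Arbitrary Sequence\\ with Bounded Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $a_1<a_2<\cdots$ be positive integers with $a_{k+1}\le Ca_k$. We prove that
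every sufficiently large even integer is a sum of two primes and $O_C(1)$
numbers $\pm a_k$. No arithmetic hypothesis is made, so the result applies to
$\lfloor\gamma^k\rfloor$ for every real $\gamma>1$. Without signs,
$2\log^*N+O(1)$ terms suffice. For one prime, we show that $\log^*N+O(1)$ terms
represent all but an arbitrarily small proportion of the admissible integers up
to $N$, and that this number is best possible.
\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 11P32; Secondary 11P55, 11B13.\par
\noindent\textbf{Keywords.} Linnik--Goldbach problem, Romanov's theorem, lacunary sequences, circle method.

\section{Introduction}
Let $\A=(a_k)_{k\ge1}$ be a strictly increasing sequence of positive integers.
We say that $\A$ has \emph{ratio at most $C$} if $a_{k+1}\le Ca_k$ for all $k$.
For real $\gamma>1$, the distinct values of $\lfloor\gamma^k\rfloor$ form a
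sequence of ratio at most $2\gamma$. In all representations a term may be used
more than once. We write $\log^*x$ for the number of times that the natural
logarithm must be applied to $x$ to reach a value at most $1$.

Romanov~\cite{Rom} proved that the integers $p+2^k$, with $p$ prime, have
positive lower density. The model for our results is the following theorem on
sums with several powers of two.

\begin{theorem}[Linnik~\cite{Lin}; Gallagher~\cite{Gal75}]\label{thm:old}
There is a constant $K$ such that every sufficiently large even integer is a sum
of two primes and at most $K$ powers of two. Moreover, for each $\varepsilon>0$,
the sums of a prime and $O_\varepsilon(1)$ powers of two have lower density at
least $1-\varepsilon$ among the odd integers.
\end{theorem}

The value of $K$ was reduced to $13$ by Heath-Brown and Puchta~\cite{HBP}, to
$8$ by Pintz and Ruzsa~\cite{PR}, and to $6$ by Li and Liu~\cite{LL}.
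Sun~\cite{Sun} obtained the analogue with six Fibonacci numbers. These proofs
rest on Romanov's estimate, or its analogue for a recurrence: the singular
series of the differences $a_i-a_j$ is bounded on average. That estimate comes
from the periodicity of the sequence modulo primes.

For a sequence without such periodicity the estimate may be false, or out of
reach. Kalm\'ar asked whether the integers $p+\lfloor\gamma^k\rfloor$ have
positive lower density for every real $\gamma>1$; see Erd\H os~\cite[p.~230]{E61}.
Ding~\cite{Ding} proved this for almost all $\gamma$, and Ballot and
Luca~\cite{BL} treated linear recurrences. The case $\gamma=3/2$ is open. As Tao
observed (see~\cite[Section 1]{Ding}), the terms might be concentrated in one
residue class to many moduli. The same possibility blocks the usual proof of
Linnik's theorem for these sequences. Bounds for the Goldbach exceptional set,
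such as $O(N^{7/12+\varepsilon})$ in~\cite{PA}, do not help, since only
$(\log N)^{O(1)}$ shifts are available.

We show that, with signs, Linnik's theorem needs only the growth condition.

\begin{theorem}\label{thm:main}
For each $C>1$ there is a constant $K=K(C)$ with the following property. If $\A$
has ratio at most $C$, then every sufficiently large even integer $N$ has a
representation
\[
 N=p_1+p_2\pm a_{k_1}\pm\cdots\pm a_{k_r},\qquad r\le K,
\]
in which $p_1,p_2$ are primes, and the primes and terms are all at most $N$.
\end{theorem}

In particular, for every real $\gamma>1$, every large even integer is a sum of
two primes and boundedly many numbers $\pm\lfloor\gamma^k\rfloor$. To our
knowledge this is new even for $\gamma=3/2$.

The second half of Theorem~\ref{thm:old} does not extend in this way. The next
theorem gives the exact number of terms required in the worst case, up to an
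additive constant.

\begin{theorem}\label{thm:dens}
Let $0<\varepsilon<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\A$ have bounded ratio, and let $g$ be the greatest common divisor of
its terms. There is $K=K(\A,\varepsilon)$ such that, for large $N$, all but at
most $\varepsilon N$ of the positive integers $n\le N$ coprime to $g$ are sums
of a prime and at most $\log^*N+K$ terms of $\A$.
\item There is a sequence $\A$ of ratio at most $4$, independent of
$\varepsilon$ and with $a_1=1$, and there is $K'=K'(\varepsilon)$, such that for
large $N$ at most $\varepsilon N$ positive integers $n\le N$ are sums of a prime
and at most $\log^*N-K'$ numbers $\pm a_k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pos}
If $\A$ has bounded ratio, then every sufficiently large even integer $N$ is a
sum of two primes and at most $2\log^*N+O_\A(1)$ terms of $\A$.
\end{corollary}

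When the concentration in residue classes is extreme, a bounded number of terms
suffices without signs.

\begin{theorem}\label{thm:conc}
Let $\A$ have ratio at most $C$, and let $H\ge1$ be fixed. Suppose that, as
$N\to\infty$, all but $o(\log N)$ of the terms $a_k\le N$ lie in at most $H$
residue classes modulo the product of the primes up to $(\log\log N)^{2/3}$.
Then every sufficiently large even integer is a sum of two primes and
$O_{C,H}(1)$ terms of $\A$.
\end{theorem}

\begin{corollary}\label{cor:cat}
Every sufficiently large even integer is a sum of two primes and a bounded
number of Catalan numbers. The same is true for the central binomial
coefficients.
\end{corollary}

The proof treats small and large primes differently. We work in one residue
class modulo the product $Q$ of the small primes, and we move within that class
by differences of congruent terms. For the large primes we use the beginning of
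the sequence. Two of its first terms have a small difference, so they are rarely
congruent modulo a large prime. Adding a few randomly chosen initial terms
therefore controls the singular series, whatever the later terms are. To avoid
differences we must keep $Q$ bounded. We then add one initial term for each step
of an exponential tower, and this produces $\log^*N$.

The analytic framework is that of Linnik and Gallagher~\cite{Gal75}, in which
the sparse exponential sum is large only on a very small set. We bound that set
by a counting argument of Erd\H os--Kahane type~\cite{E40,Kah}. The passage to a
progression with primorial modulus is Green's $W$-trick~\cite{Green}. On the
major arcs we apply Gallagher's prime number theorem~\cite{Gal70} in the manner
of Montgomery and Vaughan~\cite{MV}.

In Section~\ref{sec:defs} we state a density theorem for one progression and the
lemmas on which it depends. The results above are deduced in
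Section~\ref{sec:main}, and the lemmas are proved in Section~\ref{sec:proofs}.
The appendix verifies the hypothesis needed for Corollary~\ref{cor:cat}.

\section{Notation and the main estimates}\label{sec:defs}
\subsection{Sequences and congruences}
The letters $p,\ell$ denote primes, and $Q(x)=\prod_{\ell\le x}\ell$, so that
$Q(x)\le4^x$. Euler's function is $\varphi$. We put $e(x)=e^{2\pi ix}$ and
$\T=\mathbb R/\Z$, and $|x|_\T$ is the distance from $x$ to $\Z$. A finitely
supported function $f$ on $\Z$ has Fourier transform
$\widehat f(\alpha)=\sum_mf(m)e(m\alpha)$. If $t$ is a random integer, then $t'$
denotes an independent copy of it.

Given $\A$ of ratio at most $C$, put $u_1=a_1$, and let $u_{k+1}$ be the least
term that is at least $5u_k$. With $\Gamma=5C$, this subsequence satisfies
\begin{equation}\label{eq:ratio}
 5u_k\le u_{k+1}\le\Gamma u_k.
\end{equation}
In particular, distinct finite sets of the $u_k$ have distinct sums.

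For a random integer $t$ and $2\le v<w$, define
\[
 \Delta(t;v,w)=\sum_{v<\ell\le w}\frac{\log\ell}{\ell}\Pr(t\equiv t'\bmod\ell).
\]

\begin{lemma}\label{lem:coll}
If $t_1,t_2$ are independent random integers and $q\ge1$, then
\begin{equation}\label{eq:mono}
 \Pr(t_1+t_2\equiv t_1'+t_2'\bmod q)\le\Pr(t_1\equiv t_1'\bmod q).
\end{equation}
If $t$ is uniform on a nonempty set $\mathcal B\subseteq[0,e^B]\cap\Z$, where
$B\ge1$, then
\begin{equation}\label{eq:coll}
 \Delta(t;v,w)\ll\frac{\log w}{|\mathcal B|}+\frac Bv.
\end{equation}
\end{lemma}

\subsection{A density theorem in one progression}
Our theorems on the existence of representations all come from the following
statement.

\begin{proposition}\label{prop:main}
Let $0<\varepsilon<1$ and $\Gamma\ge5$. There are $\delta>0$ and $K\ge1$,
depending only on $\varepsilon$ and $\Gamma$, with the following property. Let
$(u_k)$ satisfy~\eqref{eq:ratio}, let $N\ge N_0(\varepsilon,\Gamma,u_1)$, and
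assume that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $y\ge1/\delta$, $Q=Q(y)\le(\log N)^{1/4}$, and $b$ is an integer with $0\le b<Q$;
\item $s$ is a random integer with $0\le s\le(\log N)^{1/4}$ and $(b-s,Q)=1$,
and $\Delta(s;y,\log N)\le\delta$;
\item $I$ consists of all but at most $\delta\log N$ of the indices $k$ with
$u_k\le N$, and $d_k$, for $k\in I$, are integers with
$u_k/2\le\rho d_k\le u_k$, where $\rho\in\{1,Q\}$ is independent of $k$.
\end{enumerate}
Then all but at most $\varepsilon N/Q$ of the positive integers $n\le N$ with
$n\equiv b\pmod Q$ have the form
\begin{equation}\label{eq:form}
 n=p+s_0+Q(d_{k_1}+\cdots+d_{k_r}),\qquad 0\le r\le K,\quad k_i\in I,
\end{equation}
where $p$ is prime and $s_0$ is a value taken by $s$.
\end{proposition}

\subsection{Major arcs and quadratic estimates}\label{sec:setup}
Assume (H1)--(H3). Let $0<\kappa\le1/40$ be smaller than a suitable absolute
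constant, and suppose that $0<\delta\le1/4$ satisfies
\begin{equation}\label{eq:delta}
 2\delta\Bigl(1+\log\frac{\Gamma}{2\delta}\Bigr)\le\frac\kappa8.
\end{equation}
Below, $o(1)$ refers to $N\to\infty$ with $\kappa,\delta,\Gamma,u_1$ fixed, and is
uniform in all other data. In the lemmas of this subsection and in
Section~\ref{sec:proofs}, implied constants are absolute unless a dependence is
shown. Put
\[
 M=\lfloor N/Q\rfloor,\qquad P=N^\kappa,\qquad
 L=\max\{k:u_k\le N^{1-\kappa/8}\},
\]
\[
 I_0=\{k\in I:u_k\le N^{1/2}\},\qquad I_1=I\cap[1,L].
\]
By~\eqref{eq:ratio} and~\eqref{eq:delta}, for large $N$ we have
\begin{equation}\label{eq:sizes}
 |I_0|\ge\frac{\log N}{4\log\Gamma},\qquad 2\delta\log N<L\le\log N.
\end{equation}

Choose $j,k$ uniformly from $I_0$, independently of each other and of $s$, and set
\[
 R=s+Q(d_j+d_k).
\]
Then $0\le R\le3QN^{1/2}$ and $(b-R,Q)=1$. Let $\vartheta(n)=\log n$ if $n$ is a
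prime in $(P,N]$, and let $\vartheta(n)=0$ for all other integers. Define
\[
 f(m)=\frac{\varphi(Q)}Q\,\E\,\vartheta(Qm+b-R),\qquad
 V(\alpha)=\sum_{m=1}^Me(m\alpha),\qquad G=\widehat f-V.
\]
The major arcs are
\[
 \MA=\bigcup_{q\le P}\ \bigcup_{\substack{a\bmod q\\(a,q)=1}}
 \Bigl\{\alpha\in\T:\Bigl|\alpha-\frac aq\Bigr|_\T\le\frac{PQ}N\Bigr\}.
\]
They are disjoint and have total measure at most $2P^3Q/N$. Put
$\m=\T\setminus\MA$.

\begin{lemma}\label{lem:prime}
We have
\[
 \int_\T|G|^2\dd\alpha\ll_\Gamma M,\qquad
 \sup_{\alpha\in\m}|G(\alpha)|\ll NP^{-1/2}(\log N)^4.
\]
\end{lemma}

\begin{lemma}\label{lem:major}
There is an absolute constant $c>0$ such that
\[
 \int_\MA|G|^2\dd\alpha\ll\bigl(\delta+e^{-c/\kappa}+o(1)\bigr)M.
\]
\end{lemma}

Let $\nu$ be the probability measure on $\Z$ that gives mass $1/2$ to $0$ and
mass $1/(2|I_1|)$ to each $d_k$ with $k\in I_1$.

\begin{lemma}\label{lem:large}
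Put $\tau=1/(8\Gamma)$, $\eta=\delta(1-\cos\pi\tau)$ and
$\mathcal E=\{\alpha\in\T:|\widehat\nu(\alpha)|>1-\eta\}$. For large $N$,
\[
 \meas\mathcal E\le P^{1/2}/N.
\]
\end{lemma}

\section{Proof of the main results}\label{sec:main}
\subsection{The density theorem}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose $\kappa$, and then $\delta$ subject to~\eqref{eq:delta}, so small that the
integral in Lemma~\ref{lem:major} is at most $\varepsilon M/8$ for large $N$. By
Lemma~\ref{lem:prime}, there is $K_0=K_0(\varepsilon,\Gamma)$ with
\[
 (1-\eta)^{2K_0}\int_\T|G|^2\dd\alpha\le\frac{\varepsilon M}8.
\]
Lemmas~\ref{lem:prime} and~\ref{lem:large} also give
\[
 \int_{\m\cap\mathcal E}|G|^2\dd\alpha\ll NP^{-1/2}(\log N)^8=o(M).
\]
Since $|\widehat\nu|\le1$, Parseval's identity now yields
\[
 \bigl\|(f-\ind_{[1,M]})*\nu^{*K_0}\bigr\|_{\ell^2}^2
 =\int_\T|G|^2|\widehat\nu|^{2K_0}\dd\alpha\le\frac{\varepsilon M}4+o(M).
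\]
The function $\ind_{[1,M]}*\nu^{*K_0}-\ind_{[1,M]}$ is bounded by one and is
nonzero at no more than $2K_0N^{1-\kappa/8}=o(M)$ points. Hence, for large $N$,
\[
 \bigl\|f*\nu^{*K_0}-\ind_{[1,M]}\bigr\|_{\ell^2}^2\le\frac{\varepsilon M}2.
\]
Thus $f*\nu^{*K_0}$ vanishes at no more than $\varepsilon M/2$ points of $[1,M]$.
If it does not vanish at $m$, then $Qm+b$ has the form~\eqref{eq:form} with
$K=K_0+2$. Allowing one more exception for $m=0$ completes the proof.
\end{proof}

\subsection{A bounded number of terms}\label{sec:bounded}
In this subsection and the next, implied constants may depend on $\Gamma$ and
$u_1$. Put
\[
 Y=\lfloor(\log\log N)^{1/3}\rfloor,
\]
and let $\mathcal S$ be the set of sums of four distinct terms among
$u_1,\ldots,u_Y$. Then $|\mathcal S|=\binom Y4$, and the elements of $\mathcal S$
are at most $e^{O(Y)}=(\log N)^{o(1)}$.

For the rest of this subsection take $y=Y^2$ and $Q=Q(y)=(\log N)^{o(1)}$. Let
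$\delta$ and $K$ be given by Proposition~\ref{prop:main} with
$\varepsilon=1/10$. They depend only on $C$.

\begin{lemma}\label{lem:two}
Suppose that $N$ is large and that \textup{(H3)} holds. Then every even integer
$N'\in[N/2,N]$ has the form
\[
 N'=p_1+p_2+s_1+s_2+Q(d_{k_1}+\cdots+d_{k_r}),\qquad
 s_1,s_2\in\mathcal S,\quad 0\le r\le2K.
\]
\end{lemma}

\begin{proof}
For a residue $b$ modulo $Q$, put
$\mathcal S_b=\{s\in\mathcal S:(b-s,Q)=1\}$. At least half of the pairs
$(s_1,s_2)\in\mathcal S^2$ have $s_1\equiv s_2\pmod2$. Since $N'$ is even, such a
pair lies in $\mathcal S_b\times\mathcal S_{N'-b}$ for a proportion at least
\[
 \frac12\prod_{2<\ell\le y}\Bigl(1-\frac2\ell\Bigr)\gg\frac1{(\log Y)^2}
\]
of the residues $b$. Hence there is a $b$ with
$|\mathcal S_b|\,|\mathcal S_{N'-b}|\gg|\mathcal S|^2/(\log Y)^2$. Each of these
two sets then has $\gg Y^4/(\log Y)^2$ elements. If $s$ is uniform on either of
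them, then~\eqref{eq:coll} gives
\[
 \Delta(s;y,\log N)\ll\frac{Y^3(\log Y)^2}{Y^4}+\frac Y{Y^2}=o(1).
\]
Proposition~\ref{prop:main} therefore applies to both classes $b$ and $N'-b$.

At least $N/(2Q)-2$ integers $n\in[1,N'-1]$ satisfy $n\equiv b\pmod Q$. For at
most $N/(5Q)$ of them, one of $n$ and $N'-n$ fails to have the
form~\eqref{eq:form}. Choose any other $n$ and add the two representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the set of indices $k$ with $u_k\le N$ such that
$u_k\equiv u_j\pmod Q$ for some $j<k$. This omits at most $Q=o(\log N)$ indices.
For $k\in I$, choose such a $j$ and put $d_k=(u_k-u_j)/Q$. Since $u_j\le u_k/5$,
condition (H3) holds with $\rho=Q$. Lemma~\ref{lem:two}, with $N'=N$, writes $N$
as a sum of two primes, eight terms, and at most $2K$ positive differences of
terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
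The modulus $Q$ divides the modulus in the hypothesis. Hence all but $o(\log N)$
of the terms $u_k\le N/(4KH)$ lie in at most $H$ classes modulo $Q$. Let
$v_1,\ldots,v_{H'}$, with $H'\le H$, be the least such terms in the classes that
occur. Let $I$ index the remaining terms $u_k\le N/(4KH)$ in these classes. For
$k\in I$, put $d_k=(u_k-v_i)/Q$, where $v_i\equiv u_k\pmod Q$. Only $O_H(1)$ terms
$u_k$ lie between $N/(4KH)$ and $N$, so (H3) holds with $\rho=Q$.

For even $N$, apply Lemma~\ref{lem:two} to
\[
 N'=N-2K(v_1+\cdots+v_{H'})\in[N/2,N].
\]
Each $v_i$ is subtracted at most $2K$ times in the resulting representation.
Adding $2K(v_1+\cdots+v_{H'})$ cancels all negative terms and leaves at most
$8+2KH$ positive ones.
\end{proof}

Corollary~\ref{cor:cat} follows from this theorem and Lemma~\ref{lem:cat}, with
$C=4$ and $H=1$.

\subsection{Sums without signs}
\begin{proof}[Proof of Theorem~\ref{thm:dens}\textup{(i)}]
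Take $\delta$ and $K$ from Proposition~\ref{prop:main}, with $\varepsilon/2$ in
place of $\varepsilon$. Let $Y_0\ge\max(64,g,1/\delta)$ be a large integer,
independent of $N$, and define
\[
 Y_{j+1}=\bigl\lceil\exp\sqrt{Y_j}\,\bigr\rceil,\qquad y=Y_0^2,\qquad Q=Q(y).
\]
Thus $Q$ is now fixed. Keep $Y$ and $\mathcal S$ from Section~\ref{sec:bounded},
and let $J$ be the least index with $Y_J\ge Y$. The numbers $x_j=\sqrt{Y_j}/4$
satisfy $x_0\ge2$ and $x_{j+1}\ge e^{2x_j}/4\ge e^{x_j}$. It follows that
$J\le\log^*N$.

Choose independent random integers $t_*,t_0,\ldots,t_{J-1}$, with $t_*$ uniform
on $\mathcal S$ and $t_j$ uniform on $\{u_1,\ldots,u_{Y_j}\}$. Their sum $t$ is a
sum of $J+4$ terms and is at most $(\log N)^{o(1)}$. By Lemma~\ref{lem:coll},
\[
 \Delta(t;Y_j^2,Y_{j+1}^2)\ll\frac{\log Y_{j+1}}{Y_j}+\frac{Y_j}{Y_j^2}\ll Y_j^{-1/2}
 \quad(0\le j<J),\qquad
 \Delta(t;Y^2,\log N)\ll\frac1Y.
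\]
These ranges cover $(y,\log N]$, and $Y_{j+1}\ge4Y_j$. Therefore
\begin{equation}\label{eq:tower}
 \Delta(t;y,\log N)\ll Y_0^{-1/2}+Y^{-1}.
\end{equation}

Let $g_0=(g,Q)$, which is the product of the primes dividing $g$. Fix a residue
$b_0$ modulo $Q$ coprime to $g_0$. Every value of $t$ is divisible by $g_0$.
Averaging over the residues $b$ modulo $Q$ with $b\equiv b_0\pmod{g_0}$, we find
one for which
\[
 \Pr\bigl((b-t,Q)=1\bigr)\ge\frac{\varphi(Q)}Q\gg\frac1{\log Y_0}.
\]
Let $s$ have the law of $t$ conditioned on this event. By~\eqref{eq:tower},
\[
 \Delta(s;y,\log N)\ll(\log Y_0)^2\bigl(Y_0^{-1/2}+Y^{-1}\bigr).
\]
This is at most $\delta$ if first $Y_0$ and then $N$ is large enough. Apply
Proposition~\ref{prop:main} with $\rho=1$ and $d_k=u_k$, regarding $Qd_k$ as a
sum of $Q$ equal terms. All but $\varepsilon N/(2Q)$ of the integers up to $N$ in
the class $b$ are sums of a prime and at most $J+4+KQ$ terms.

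Finitely many terms of $\A$ generate the subgroup $g_0\Z/Q\Z$. Hence $b_0-b$ is
congruent modulo $Q$ to a sum of fewer than $Q$ terms, of size bounded
independently of $N$. Adding this sum transfers the conclusion to the class
$b_0$, with $O_{\A,Q}(1)$ further exceptions. Now sum over $b_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
Since $N$ is even, there is a residue $n_0$ modulo $g$ with $(n_0(N-n_0),g)=1$.
At least $N/g-2$ integers $n\in[1,N-1]$ lie in this class. Apply
Theorem~\ref{thm:dens}(i) with $\varepsilon=1/(3g)$. For some such $n$, both $n$
and $N-n$ are represented.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:dens}\textup{(ii)}]
Let $a_k$ be the least multiple of $Q((k-1)/2)$ that is at least $2^{k-1}$. Since
$Q((k-1)/2)\le2^{k-1}$, we have $2^{k-1}\le a_k<2^k$. Thus $a_1=1$, and the
sequence is increasing with ratio at most $4$. Define
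\[
 y_0=1,\qquad y_{j+1}=\bigl\lceil\exp\bigl(2^{j+3}(4y_j)^j/\varepsilon\bigr)\bigr\rceil.
\]
Let $\mathcal B_j$ be the set of sums of exactly $j$ numbers $\pm a_k$ with
$k\le2y_j$. Then $|\mathcal B_j|\le(4y_j)^j$.

Suppose that $n=p\pm a_{k_1}\pm\cdots\pm a_{k_r}$, where $k_1\le\cdots\le k_r$
and $r\le J$. Put $k_{r+1}=\infty$, and let $j\ge0$ be least with
$k_{j+1}>2y_{j+1}$. The first $j$ signed terms have their sum in $\mathcal B_j$,
and all later terms are divisible by $Q(y_{j+1})$. Hence
\[
 n\equiv p+B\pmod{Q(y_{j+1})}\qquad\text{for some }0\le j\le J\text{ and }B\in\mathcal B_j.
\]
For $x\ge e^8$, the proportion of residue classes modulo $Q(x)$ that contain a
prime is at most
\[
 \prod_{\ell\le x}\Bigl(1-\frac1\ell\Bigr)+\frac x{Q(x)}\le\frac2{\log x}.
\]
If $Q(y_{J+1})\le N$, the number of represented $n\in[1,N]$ is therefore at most
\[
 \sum_{j=0}^J(4y_j)^j\frac{4N}{\log y_{j+1}}\le\varepsilon N\sum_{j\ge0}2^{-j-1}=\varepsilon N.
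\]

It remains to estimate $y_j$. For $j\ge1$, the number $w_j=\log y_j$ is at least
$\max(8,j,1/\varepsilon)$, and the recursion gives $w_{j+1}\le\exp(2w_j^2)$. So
$z_j=5w_j^2$ satisfies $z_{j+1}\le e^{z_j}$. Since
$Q(y_{J+1})\le\exp\exp z_{J+1}$, we obtain
\[
 \log^*Q(y_{J+1})\le J+3+\log^*z_1.
\]
The condition $Q(y_{J+1})\le N$ thus holds for $J=\log^*N-K'$, with
$K'=4+\log^*z_1$.
\end{proof}

\section{Proofs of the estimates}\label{sec:proofs}
\subsection{Congruences and the mean singular series}
\begin{proof}[Proof of Lemma~\ref{lem:coll}]
For each integer $h$, Cauchy's inequality gives
\[
 \sum_{x\bmod q}\Pr(t_1\equiv x)\Pr(t_1\equiv x+h)\le\sum_{x\bmod q}\Pr(t_1\equiv x)^2.
\]
Conditioning on $t_2,t_2'$ proves~\eqref{eq:mono}. In~\eqref{eq:coll}, the event
$t=t'$ contributes $O(\log w/|\mathcal B|)$ by Mertens' theorem. A nonzero
difference $h=t-t'$ contributes at most
\[
 \sum_{\ell\mid h,\ \ell>v}\frac{\log\ell}\ell\le\frac{\log|h|}v\le\frac Bv.\qedhere
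\]
\end{proof}

From now on we use the notation of Section~\ref{sec:setup}. Put $h=R-R'$ and,
when $h\ne0$,
\[
 \Pi(h)=\prod_{\ell\mid h,\ \ell>y}\Bigl(1-\frac1\ell\Bigr)^{-1}.
\]

\begin{lemma}\label{lem:mean}
For large $N$,
\[
 \Pr(h=0)\ll_\Gamma(\log N)^{-2},\qquad\Pr(s=s')\le\delta,\qquad
 \E\bigl[(\Pi(h)-1)\ind_{h\ne0}\bigr]\ll\delta+o(1).
\]
\end{lemma}

\begin{proof}
For $j<k$ in $I$ we have $d_k\ge5d_j/2$. The sum $d_j+d_k$ therefore determines
the unordered pair of indices. Thus $\Pr(h=0)\le2/|I_0|^2$, and the first bound
follows from~\eqref{eq:sizes}.

Condition (H1) implies $y\ll\log\log N$, so
$\sum_{y<\ell\le\log N}(\log\ell)/\ell\ge1$ for large $N$. The second bound now
follows from (H2).

If $0<|h|\le N$, then $h$ has at most $\log N/\log\log N$ prime factors larger
than $\log N$. They contribute a factor $1+o(1)$ to $\Pi(h)$. Telescoping and
Mertens' theorem show that the remaining product equals
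\[
 1+\sum_{\substack{\ell\mid h\\y<\ell\le\log N}}\frac1{\ell-1}
 \prod_{\substack{p\mid h\\y<p<\ell}}\Bigl(1-\frac1p\Bigr)^{-1}
 =1+O\Biggl(\sum_{\substack{\ell\mid h\\y<\ell\le\log N}}\frac{\log\ell}\ell\Biggr).
\]
By~\eqref{eq:mono}, the mean of the last sum is at most
$\Delta(s;y,\log N)\le\delta$.
\end{proof}

\subsection{Prime pairs and minor arcs}
\begin{proof}[Proof of Lemma~\ref{lem:prime}]
Suppose that $h\ne0$ and that $n_0$ and $n_0+h$ are coprime to $Q$. The
upper-bound sieve for two linear forms~\cite[Theorem 2.3]{HR} gives
\[
 \#\{p\le N:p\equiv n_0\bmod Q,\ p+h\text{ prime}\}
 \ll\frac NQ\Bigl(\frac Q{\varphi(Q)}\Bigr)^2\frac{\Pi(h)}{(\log N)^2}.
\]
Expand $\sum_mf(m)^2$ as a mean over $R$ and $R'$. Use this bound when $h\ne0$,
and the trivial bound when $h=0$. By Lemma~\ref{lem:mean},
\[
 \sum_mf(m)^2\ll M\,\E\bigl[\Pi(h)\ind_{h\ne0}\bigr]+M(\log N)^2\Pr(h=0)\ll_\Gamma M.
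\]
Since $\int_\T|V|^2\dd\alpha=M$, the first assertion follows.

Put $S(\xi)=\sum_n\vartheta(n)e(n\xi)$. We have
\begin{equation}\label{eq:fhat}
 \widehat f(\alpha)=\frac{\varphi(Q)}Q\,\E\sum_{p\equiv b-R\ (Q)}
 \vartheta(p)\,e\Bigl(\alpha\,\frac{p-b+R}Q\Bigr).
\end{equation}
Detecting the congruence by additive characters gives
$|\widehat f(\alpha)|\le\max_{j\in\Z}|S((\alpha+j)/Q)|$.

Let $\alpha\in\m$ and $\xi=(\alpha+j)/Q$. Choose a reduced fraction $a/q$ with
$q\le N/P$ and $|\xi-a/q|\le P/(qN)$. If $q\le P$, then
$|\alpha-Qa/q|_\T\le PQ/N$, contrary to $\alpha\in\m$. So $q>P$, and Vinogradov's
estimate~\cite[Theorem 3.1]{Vau} yields
\[
 S(\xi)\ll\bigl(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2}\bigr)(\log N)^4+P
 \ll NP^{-1/2}(\log N)^4.
\]
Finally, $|V(\alpha)|\le1/(2|\alpha|_\T)\le N/P$ on $\m$.
\end{proof}

\subsection{Character sums over primes}
We use Gallagher's prime number theorem~\cite{Gal70} in the following form. The
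character of conductor one is denoted by $1$.

\begin{lemma}[Gallagher; see {\cite[Lemmas 4.1 and 4.3]{MV}}]\label{lem:gal}
There are absolute constants $c_1,c_2>0$ such that the following holds for
$\exp\sqrt{\log N}\le X\le N^{c_1}$. Among the primitive characters of conductor
at most $X$ there is at most one exceptional character $\tilde\chi$. If it
exists, it is real and nonprincipal, and its conductor $\tilde q$ and its
exceptional zero $\tilde\beta$ satisfy
\[
 \tilde q^{-1/2}(\log\tilde q)^{-2}\ll1-\tilde\beta\ll1/\log X.
\]
Put
\[
 c_\chi(n)=\chi(n)(\log n)\ind_{n\text{ prime}}-\ind_{\chi=1}
 +n^{\tilde\beta-1}\ind_{\chi=\tilde\chi},\qquad
 \omega_\chi=\max_{\mathcal J}\frac{|\sum_{n\in\mathcal J}c_\chi(n)|}{|\mathcal J|+N/X},
\]
where $\mathcal J$ runs over the subintervals of $(0,N]$. Then
\[
 \sum_\chi\omega_\chi\ll\exp(-c_2\log N/\log X),
\]
the sum being over all primitive characters of conductor at most $X$.
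\end{lemma}

Take $X=PQ$, so that $X\le N^{2\kappa}$, and assume $2\kappa\le c_1$. If the
exceptional character exists, then
\begin{equation}\label{eq:cond}
 \tilde q\ge(\log N)^{3/2}
\end{equation}
for large $N$. Define
\[
 S_\chi(\xi)=\sum_n\vartheta(n)\chi(n)e(n\xi),\quad
 T(\xi)=\sum_{n=1}^Ne(n\xi),\quad
 \widetilde T(\xi)=\sum_{n=1}^Nn^{\tilde\beta-1}e(n\xi),
\]
and define $W_\chi$ by
\begin{equation}\label{eq:W}
 S_\chi=T\ind_{\chi=1}-\widetilde T\ind_{\chi=\tilde\chi}+W_\chi.
\end{equation}
Gallagher's inequality~\cite[Lemma 1]{Gal70} states that
\[
 \int_{-\theta}^{\theta}\Bigl|\sum_nc(n)e(n\xi)\Bigr|^2\dd\xi
 \ll\theta^2\int_{\mathbb R}\Bigl|\sum_{x<n\le x+1/(2\theta)}c(n)\Bigr|^2\dd x.
\]
For $c=c_\chi\ind_{[1,N]}$ and $\theta=X/N$, the right side is
$O(N\omega_\chi^2)$. The primes up to $P$ change each exponential sum by $O(P)$,
and there are at most $X^2$ characters. Consequently
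\begin{equation}\label{eq:Wsum}
 \sum_\chi\Bigl(\int_{|\xi|\le P/N}|W_\chi(\xi)|^2\dd\xi\Bigr)^{1/2}
 \ll\bigl(e^{-c_2/(2\kappa)}+o(1)\bigr)N^{1/2}.
\end{equation}

\subsection{Periodic models}
Let $Z$ be the least common multiple of the positive integers up to $P$. The
prime factors of $QZ$ are exactly the primes up to $P$. Put
\[
 \lambda(n)=\ind_{(n,QZ)=1}\prod_{y<\ell\le P}\Bigl(1-\frac1\ell\Bigr)^{-1}
 =\ind_{(n,QZ)=1}\,\frac{\varphi(Q)}Q\,\frac{QZ}{\varphi(QZ)}.
\]
Let $\mathcal X$ be the set of primitive characters whose conductor divides $QZ$
and is at most $X$. For $\chi\in\mathcal X$, define
\[
 U_\chi(m)=\E\,\lambda(Qm+b-R)\,\overline\chi(Qm+b-R).
\]
This function has period $Z$, and $U_1$ has mean one. For any function $U$ of
period $Z$, write
\[
 \|U\|^2=\frac1Z\sum_{m\bmod Z}|U(m)|^2,\qquad
 \widehat U(a/q)=\frac1Z\sum_{m\bmod Z}U(m)e(am/q)\quad(q\le P).
\]
Bessel's inequality gives
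\begin{equation}\label{eq:bessel}
 \sum_{q\le P}\ \sum_{\substack{a\bmod q\\(a,q)=1}}|\widehat U(a/q)|^2\le\|U\|^2.
\end{equation}

\begin{lemma}\label{lem:model}
We have $\|U_1-1\|^2\ll\delta+o(1)$, and $\|U_\chi\|\ll1$ for every
$\chi\in\mathcal X$. If $\tilde\chi\in\mathcal X$, then
$\|U_{\tilde\chi}\|^2\ll\delta+o(1)$.
\end{lemma}

\begin{proof}
Both $b-R$ and $b-R'$ are coprime to $Q$. By the Chinese remainder theorem, the
mean over $m$ of $\lambda(Qm+b-R)\lambda(Qm+b-R')$ is
\[
 \Sg(h)=\prod_{\substack{y<\ell\le P\\\ell\mid h}}\Bigl(1-\frac1\ell\Bigr)^{-1}
 \prod_{\substack{y<\ell\le P\\\ell\nmid h}}\Bigl(1-\frac1{(\ell-1)^2}\Bigr).
\]
We have $\Sg(0)\ll\log N$, and $\Sg(h)\le\Pi(h)$ for $h\ne0$. By
Lemma~\ref{lem:mean},
\[
 \|U_1\|^2=\E\,\Sg(h)\le1+O(\delta)+o(1).
\]
This proves the first assertion. The second follows from the pointwise
inequality $|U_\chi|\le U_1$.

Now suppose that $\tilde\chi\in\mathcal X$. The conductor of a real primitive
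character has squarefree odd part and is not divisible by $16$. Let $q_1$ be the
product of the primes $\ell>y$ dividing $\tilde q$. By~\eqref{eq:cond} and (H1),
\[
 q_1\ge\frac{\tilde q}{4Q}>(\log N)^{1/4}.
\]
So $s\equiv s'\pmod{q_1}$ forces $s=s'$. By~\eqref{eq:mono} and
Lemma~\ref{lem:mean}, we get $\Pr(q_1\mid h)\le\delta$.

Consider the mean over $m$ of
$(\lambda\tilde\chi)(Qm+b-R)\,(\lambda\tilde\chi)(Qm+b-R')$. Its absolute value
is always at most $\Sg(h)$. If $q_1\nmid h$, choose $\ell\mid q_1$ with
$\ell\nmid h$. The component of $\tilde\chi$ at $\ell$ is the Legendre symbol,
and
\[
 \sum_{x\bmod\ell}\Bigl(\frac{x(x+h)}\ell\Bigr)=-1,
\]
whereas the corresponding count in $\Sg(h)$ is $\ell-2$. Estimating the other
local factors trivially, we bound the mean in absolute value by
$\Sg(h)/(\ell-2)\le2\delta\,\Sg(h)$. Therefore
\[
 \|U_{\tilde\chi}\|^2\le2\delta\,\E\,\Sg(h)+\Sg(0)\Pr(h=0)
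 +\E\bigl[(\Pi(h)-1)\ind_{h\ne0}\bigr]+\Pr(q_1\mid h)\ll\delta+o(1).\qedhere
\]
\end{proof}

\subsection{The major-arc integral}
\begin{proof}[Proof of Lemma~\ref{lem:major}]
Let $q\le P$, let $(n_0,Q)=1$, and let $(n,QZ)=1$. We claim that
\begin{equation}\label{eq:orth}
 \frac{\varphi(Q)}Q\ind_{n\equiv n_0\ (Q)}\,e\Bigl(\frac{a(n-n_0)}{qQ}\Bigr)
 =\frac1Q\sum_{\chi\in\mathcal X}\frac{\chi(n)}Z
 \sum_{m\bmod Z}(\lambda\overline\chi)(Qm+n_0)\,e\Bigl(\frac{am}q\Bigr).
\end{equation}
If the sum is taken over all characters modulo $QZ$, this is the orthogonality
relation. The left side depends only on $n$ modulo $qQ$. Hence only characters
with conductor dividing $qQ$ have a nonzero coefficient, and the primitive
characters inducing them belong to $\mathcal X$. This proves the claim.

Write a point of $\MA$ as $\alpha=a/q+Q\xi$, with $|\xi|\le P/N$.
In~\eqref{eq:fhat} we have $e(\xi(R-b))=1+O(PQN^{-1/2})$. Applying~\eqref{eq:orth}
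with $n=p$ and $n_0=b-R$, we obtain
\[
 \widehat f(\alpha)=\frac1Q\sum_{\chi\in\mathcal X}\widehat U_\chi(a/q)S_\chi(\xi)+O(PQN^{1/2}).
\]
For $q\ge2$ we have $|\alpha|_\T\ge1/(2P)$, so $V(\alpha)\ll P$. For $q=1$,
comparison of both sums with integrals gives $V(\alpha)=T(\xi)/Q+O(P)$.
Together with~\eqref{eq:W}, these formulas yield
\[
\begin{split}
 G(\alpha)=\frac1Q\Bigl(\widehat{(U_1-1)}(a/q)\,T(\xi)
 &-\widehat U_{\tilde\chi}(a/q)\,\widetilde T(\xi)\\
 &+\sum_{\chi\in\mathcal X}\widehat U_\chi(a/q)\,W_\chi(\xi)\Bigr)+O(PQN^{1/2}).
\end{split}
\]
The middle term is omitted unless $\tilde\chi$ exists and lies in $\mathcal X$.

The error term has norm $O(P^{5/2}Q^{3/2})=o(M^{1/2})$ in $L^2(\MA)$. Both $T$
and $\widetilde T$ have norm at most $N^{1/2}$ in $L^2(\T)$. We now use
$\mathrm d\alpha=Q\,\mathrm d\xi$, Minkowski's inequality, \eqref{eq:bessel}
and~\eqref{eq:Wsum}. They give
\[
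 \Bigl(\int_\MA|G|^2\dd\alpha\Bigr)^{1/2}
 \ll M^{1/2}\Bigl(\|U_1-1\|+\|U_{\tilde\chi}\|
 +\bigl(e^{-c_2/(2\kappa)}+o(1)\bigr)\max_{\chi\in\mathcal X}\|U_\chi\|+o(1)\Bigr).
\]
Lemma~\ref{lem:model} completes the proof.
\end{proof}

\subsection{The large-deviation estimate}
\begin{proof}[Proof of Lemma~\ref{lem:large}]
Call an index $k\le L$ \emph{good} for $\alpha$ if $k\in I_1$ and
$|d_k\alpha|_\T\le\tau$. Since
\[
 |\widehat\nu(\alpha)|\le\frac1{|I_1|}\sum_{k\in I_1}|\cos\pi d_k\alpha|,
\]
a point of $\mathcal E$ has at most $\delta|I_1|$ indices in $I_1$ that are not
good. By (H3) and~\eqref{eq:sizes}, at most $2\delta\log N$ indices in $[1,L]$
are not good, and at least one is good.

Fix the set $\{k_1<\cdots<k_r\}$ of good indices. The condition
$|d_k\alpha|_\T\le\tau$ defines $d_k$ equally spaced arcs of length $2\tau/d_k$,
which we call arcs of level $k$. There are at most $u_1\Gamma^{k_1-1}$ arcs of
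level $k_1$. If $j<k$ are consecutive good indices, then
$d_k/d_j\le2\Gamma^{k-j}$. The number of arcs of level $k$ that meet a given arc
of level $j$ is therefore at most
\[
 1+\Bigl\lfloor\frac{2\tau d_k}{d_j}+2\tau\Bigr\rfloor
 \le1+\Bigl\lfloor\frac{\Gamma^{k-j-1}}2+\frac1{20}\Bigr\rfloor\le\Gamma^{k-j-1}.
\]
By induction, the points with the prescribed good indices lie in at most
$u_1\Gamma^{k_r-r}$ arcs of level $k_r$. Each of these has length at most
$Q/u_{k_r}\le Q\Gamma^{L-k_r}/u_L$. Since $u_L>N^{1-\kappa/8}/\Gamma$, their total
measure is at most
\[
 u_1Q\,\Gamma^{L-r}/u_L\le u_1Q\Gamma\,N^{-1+\kappa/8+2\delta\log\Gamma}.
\]
The number of possible sets of good indices is at most
\[
 \sum_{i\le2\delta\log N}\binom Li\le(2\delta)^{-2\delta\log N}(1+2\delta)^L
 \le N^{2\delta(1-\log(2\delta))}.
\]
By~\eqref{eq:delta}, it follows that
$\meas\mathcal E\le u_1Q\Gamma N^{-1+\kappa/4}\le N^{-1+\kappa/2}$ for large $N$.
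\end{proof}

\section{Conclusion}
For every sequence with bounded ratios, two primes and a bounded number of signed
terms represent all large even integers. With one prime, $\log^*N+O(1)$ terms
reach all but a small proportion of the admissible integers, and for some
sequences no fewer will do. The sequence in Theorem~\ref{thm:dens}(ii) satisfies
the hypothesis of Theorem~\ref{thm:conc}. For that sequence, Linnik's theorem
holds without signs, although a prime and any fixed number of terms represent
only a set of density zero.

We have not proved that the signs in Theorem~\ref{thm:main} can be removed for
every sequence while the number of terms stays bounded. In general, and for
$\lfloor(3/2)^k\rfloor$, our best bound without signs is the one in
Corollary~\ref{cor:pos}. Kalm\'ar's question, which allows one prime and a single
term, is not decided by these results.

\appendix
\section{Small prime factors of Catalan numbers}
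For $k\ge1$, the Catalan numbers $\mathrm{Cat}_k=\binom{2k}k/(k+1)$ and the
central binomial coefficients $\binom{2k}k$ form increasing sequences of ratio
at most $4$. In both sequences the $k$th term is at least $2^{k-1}$.

\begin{lemma}\label{lem:cat}
In each of these sequences, all but $o(\log N)$ of the terms up to $N$ are
divisible by every prime $\ell\le\log\log N$.
\end{lemma}

\begin{proof}
Since $\mathrm{Cat}_k$ divides $\binom{2k}k$, it is enough to count the indices
$k\le L_0=\lceil2\log N\rceil$ for which $\ell\nmid\mathrm{Cat}_k$. By Kummer's
theorem, the exponent of $\ell$ in $\binom{2k}k$ is the number of carries in the
addition $k+k$ in base $\ell$. Let $v$ be the exponent of $\ell$ in $k+1$. The
last $v$ digits of $k$ equal $\ell-1$, and each produces a carry. If
$\ell\nmid\mathrm{Cat}_k$, there are no other carries, so every other digit is
less than $\ell/2$. There are $\lceil\ell/2\rceil\le2\ell/3$ such digits.

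Choose $t$ with $\ell^{t-1}\le L_0<\ell^t$. Summing over $0\le v\le t$, we find
at most
\[
 (t+1)(2\ell/3)^t\le(t+1)\,\ell L_0\,(2/3)^t
\]
indices. For $\ell\le\log L_0$ we have $\log L_0/\log\log L_0\le t\ll\log L_0$.
The sum over these primes is therefore
\[
 \ll L_0(\log L_0)^3(2/3)^{\log L_0/\log\log L_0}=o(\log N).\qedhere
\]
\end{proof}

\end{document}
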